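\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\rd}{{\rm d}}

\begin{document}

\title[Rigidity for semilinear one-phase problems]{A short proof of rigidity for semilinear one-phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audrito and Serra proved that entire solutions of a semilinear combustion equation are one-dimensional if they are asymptotically flat along a sequence of scales. We give a short proof, in every dimension, which uses only the maximum principle and elementary properties of harmonic functions. After composing the solution with the inverse of the one-dimensional profile, we obtain an improvement of flatness with no relation between the flatness and the width of the interface. Neither an oscillation estimate nor the sliding method is needed.
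\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative critical points of the energy
\[
\EE_\vep(u,\Omega):=\int_\Omega |\nabla u|^2+\Phi(u/\vep)\,\rd x,\qquad \Phi(t):=\int_0^{t_+}\beta(\tau)\,\rd\tau .
\]
Here $\vep>0$, $\Omega\subset\RR^N$ is a domain, and $\beta\in C_c^\infty([0,+\infty))$ satisfies
\begin{equation}\label{eq:beta}
\beta\ge0,\qquad \beta(0)=0,\qquad \beta'(0)>0,\qquad \textstyle\int_0^\infty\beta=1 .
\end{equation}
We fix any two constants $0<\vth_1<\vth_2$ such that
\begin{equation}\label{eq:theta}
\beta>0\ \text{ in }(0,\vth_1],\qquad \beta=0\ \text{ in }[\vth_2,+\infty).
\end{equation}
The constants bearing these names in \cite{AS} are an admissible choice.

\subsection*{The one-phase problem and a De Giorgi-type question}
As $\vep\downarrow0$, the energies $\EE_\vep$ approximate the functional $\int|\nabla u|^2+\chi_{\{u>0\}}$ of the one-phase problem; see \cite{CS}. Its nonzero $1$-homogeneous minimizers are the half-space solutions $(\nu\cdot x)_+$ when $N\le4$ \cite{CJK,JS} (see \cite{FR} for recent progress in dimensions five and six). Fern\'andez-Real and Ros-Oton \cite{FRRO} conjectured that entire minimizers of $\EE_1$ are likewise one-dimensional for $N\le4$. Audrito and Serra \cite{AS} deduced this from a rigidity theorem for critical points, valid in all dimensions. That theorem is our subject.

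\subsection*{Critical points}
Since $\Phi'$ is bounded and Lipschitz, the critical points of $\EE_\vep$ in $H^1_{loc}$ are the classical solutions of
\begin{equation}\label{eq:u}
\Delta u=\tfrac1{2\vep}\Phi'(u/\vep).
\end{equation}
As $0\le\beta(t)\le Ct$, the strong maximum principle shows that a nonnegative solution is either positive or identically zero. The one-dimensional profile is
\begin{equation}\label{eq:profile}
v:=\psi^{-1},\qquad \psi(s):=\int_{\vth_1}^s\frac{\rd\zeta}{\sqrt{\Phi(\zeta)}}\quad(s>0).
\end{equation}
Changing the lower limit of integration only translates $v$.

\subsection*{Main result}
We give a new proof of the following statement.

\begin{thm}[{Audrito--Serra \cite[Theorem 1.4]{AS}}]\label{thm:main}
Assume \eqref{eq:beta}--\eqref{eq:theta}, and let $u\ge0$ be a critical point of $\EE_1$ in $\RR^N$. Suppose that, for some $\nu\in\Sf^{N-1}$, $R_k\uparrow\infty$ and $\delta_k\downarrow0$,
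\begin{align}
|u-(\nu\cdot x)_+|&\le\delta_kR_k &&\text{in }B_{R_k},\label{eq:H1}\\
u&\le\vth_1 &&\text{in }B_{R_k}\cap\{\nu\cdot x\le-\delta_kR_k\}.\label{eq:H2}
\end{align}
Then $u(x)=v(\nu\cdot x-l)$ for some $l\in\RR$.
\end{thm}

The statement in \cite{AS} also assumes $\{u\le\vth_2\}\cap B_{R_k}\subset\{\nu\cdot x\le\delta_kR_k\}$, which we shall not use. To our knowledge, the proof given there is the only previous one. No result of \cite{AS}, or of free boundary theory, is used below.

\section{Overview of the proof and plan of the paper}

We call a solution $u$ of \eqref{eq:u} \emph{$\delta$-flat in $B_R$} if
\begin{equation}\label{eq:flat}
u\ge x_N-\delta R\ \text{ in }B_R,\qquad u\le x_N+\delta R\ \text{ in }B_R\cap\{u>\vth_1\vep\}.
\end{equation}
Following De Silva \cite{DS} and Savin \cite{Sa}, Audrito and Serra improve this flatness when $\vep/R<\delta^2$. Their proof goes through a classification of one-dimensional solutions, a second notion of flatness, an improvement of oscillation, and a H\"older estimate. The restriction $\vep/R<\delta^2$ stops the iteration at an intermediate scale, so they finish with a sliding argument in unbounded domains, in the spirit of \cite{BCN,DSV}.

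We measure instead the flatness of the function $z$ defined by $u=\vep v(z/\vep)$. It solves
\begin{equation}\label{eq:z}
\vep\Delta z=b(z/\vep)\big(1-|\nabla z|^2\big),\qquad b:=\ddot v/\dot v,
\end{equation}
and the solutions $\vep v(\nu\cdot x/\vep)$ become exactly the linear functions $\nu\cdot x$. Accordingly, we set
\[
\omega(z,R):=\frac1R\,\min_{\nu\in\Sf^{N-1}}\ \sup_{B_R}|z-\nu\cdot x| .
\]

\begin{thm}[Improvement of flatness]\label{thm:iof}
Given $\gamma\in(0,1)$, there are $\delta_0,\varrho_0\in(0,\frac1{16})$, depending only on $N$, $\beta$, $\vth_1$ and $\gamma$, with the following property. If $z$ solves \eqref{eq:z} in $B_R$ and
\[
z(0)=0,\qquad \vep/R\le\delta_0,\qquad \omega(z,R)\le\delta_0,
\]
then $\omega(z,\varrho_0R)\le\varrho_0^\gamma\,\omega(z,R)$.
\end{thm}

The two smallness conditions are independent. Hence the theorem can be iterated from an arbitrarily large scale down to a fixed one, and rigidity follows at once. There are two things to prove.

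The first is that the iteration can start: $z$ must be flat in a whole ball, including the part where $u$ is exponentially small. This amounts to trapping $u$ between two translates of the profile. Such a condition is considered in \cite[Section 2]{AS}, but is set aside because it was not known to follow from closeness to $(x_N)_+$. Lemma \ref{lem:start} derives it from \eqref{eq:flat} with two radial barriers.

The second is the linearization, Lemma \ref{lem:lin}. The normalized deviations $(z-x_N)/\delta$ are harmonic above the interface, so they converge there along a subsequence. We solve a Neumann problem with boundary data given by this limit. A single comparison argument then gives both uniform convergence across the interface and the identification of the limit. No a priori modulus of continuity is required.

Several ingredients have a long history. The substitution $u=\vep v(z/\vep)$ is classical for reaction-diffusion fronts \cite{BBS} and for the Alt--Phillips problem \cite{AP}. In the latter setting, De Silva and Savin \cite{DSS} prove an improvement of flatness for the transformed equation; see also \cite{Fa}. Lemma \ref{lem:start} is a vanishing viscosity estimate for the eikonal equation, with the usual rate $\sqrt\vep$ (cf.\ \cite{CL}). Linearizing to a Neumann problem by contradiction is the scheme of \cite{DS}, and replacing equicontinuity by comparison is in the spirit of Barles and Perthame \cite{BP}. Our contribution lies in the two lemmas and in the resulting decoupling of $\vep$ from the flatness.

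The same two lemmas also recover the local result \cite[Theorem 2.1]{AS} for nonnegative solutions (the proof in \cite{AS} uses this sign condition too). It plays no role in the proof of Theorem \ref{thm:main}.

\begin{thm}[Audrito--Serra]\label{thm:local}
Let $\gamma$ and $\varrho_0$ be as in Theorem \ref{thm:iof}. There is $\delta_*>0$, depending only on $N,\beta,\vth_1,\vth_2,\gamma$, with the following property. Let $u\ge0$ be a $\delta$-flat solution of \eqref{eq:u} in $B_R$, with $0<\delta\le\delta_*$, $\vep/R<\delta^2$ and $u(0)\in[\vth_1\vep,\vth_2\vep]$. Then, for some $\nu\in\Sf^{N-1}$ with $|\nu-e_N|\le N\delta$,
\[
u\ge\nu\cdot x-\delta\varrho_0^{1+\gamma}R\ \text{ in }B_{\varrho_0R},\qquad
u\le\nu\cdot x+\delta\varrho_0^{1+\gamma}R\ \text{ in }B_{\varrho_0R}\cap\{u\ge\vth_1\vep\}.
\]
\end{thm}

Section \ref{sec:barriers} contains the change of unknown and Lemma \ref{lem:start}. Theorem \ref{thm:iof} is proved in Section \ref{sec:iof}, and Theorems \ref{thm:main} and \ref{thm:local} in Section \ref{sec:end}. We work under the standing assumption \eqref{eq:beta} of \cite{AS}, and do not treat the variant with $\beta'(0)=0$ sketched in \cite[Remark 2.3]{AS}.

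\section{Change of unknown and barriers}\label{sec:barriers}

We have $\Phi(\zeta)\sim\frac12\beta'(0)\zeta^2$ as $\zeta\downarrow0$, $0<\Phi\le1$ in $(0,\infty)$, and $\Phi=1$ in $[\vth_2,\infty)$. Thus \eqref{eq:profile} defines a smooth increasing bijection $v:\RR\to(0,\infty)$, with
\[
v(0)=\vth_1,\qquad \dot v=\sqrt{\Phi(v)}\in(0,1],\qquad \ddot v=\tfrac12\beta(v).
\]
Let $K:=\max\{\vth_1,\psi(\vth_2)\}$. Since $\dot v=1$ in $[K,\infty)$, we have $t_+-K\le v(t)\le t_++\vth_1$. The coefficient $b=\beta(v)/(2\sqrt{\Phi(v)})$ is positive in $(-\infty,0]$ and tends to $\sqrt{\beta'(0)/2}$ at $-\infty$. Hence, for some $\kappa>0$,
\begin{equation}\label{eq:b}
b\ge0\ \text{ in }\RR,\qquad b\ge\kappa\ \text{ in }(-\infty,0],\qquad b=0\ \text{ in }[K,\infty).
\end{equation}

Given a positive solution $u$ of \eqref{eq:u}, put $z:=\vep\psi(u/\vep)$. Then \eqref{eq:u} reads $\vep\dot v\,\Delta z+\ddot v\,|\nabla z|^2=\ddot v$, with $\dot v,\ddot v$ evaluated at $z/\vep$. This is \eqref{eq:z}. Moreover,
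\begin{equation}\label{eq:uz}
|u-z_+|\le K\vep,\qquad\text{and $z$ has the same sign as $u-\vth_1\vep$.}
\end{equation}
Equations \eqref{eq:u} and \eqref{eq:z} are invariant under rigid motions. The rescaling $f\mapsto f(r\,\cdot)/r$ replaces $\vep$ by $\vep/r$ in both.

\begin{lem}[Flatness passes from $u$ to $z$]\label{lem:start}
There are $c,C>0$, depending only on $N$, $\kappa$ and $K$, with the following property. If $u>0$ is a $\delta$-flat solution of \eqref{eq:u} in $B_R$ and $\delta+\sqrt{\vep/R}\le c$, then
\[
|z-x_N|\le C\big(\delta+\sqrt{\vep/R}\,\big)R\quad\text{in }B_{R/4}.
\]
\end{lem}

\begin{proof}
Rescale so that $R=2$, and let $\eta:=A(\delta+\sqrt\vep)$. Choosing $A$ large and then $c$ small, we have
\begin{equation}\label{eq:eta}
2\delta+K\vep<\eta\le\tfrac18,\qquad N\vep<\kappa\eta^2 .
\end{equation}
By \eqref{eq:flat} and \eqref{eq:uz},
\begin{equation}\label{eq:half}
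z\le(x_N+\eta)_+\ \text{ in }B_2,\qquad z\ge x_N-\eta\ \text{ in }B_2\cap\{x_N\ge\eta\}.
\end{equation}
We fix $p=(p',p_N)\in B_{1/2}$ and show that $|z(p)-p_N|\le4\eta$.

\smallskip
\emph{Step 1: Upper bound.} By \eqref{eq:half} we may assume $r:=-p_N-\eta>0$, and then $z\le0$ in $\overline B_r(p)$. In this ball, the function $s(x):=\sqrt{\eta^2+|x-p|^2}$ satisfies
\[
s\le1,\qquad 1-|\nabla s|^2=\eta^2/s^2,\qquad \Delta s\le N/s .
\]
At an interior maximum point of $z-s$, \eqref{eq:z} and \eqref{eq:b} would give $\kappa\eta^2/s^2\le\vep\Delta z\le N\vep/s$, contrary to \eqref{eq:eta}. So the maximum is attained on $\partial B_r(p)$, where $z-s\le-r$. Hence $z(p)\le\eta-r=p_N+2\eta$.

\smallskip
\emph{Step 2: Lower bound.} By \eqref{eq:half} we may assume $p_N<\eta$. Let $y:=(p',2\eta)$, so that $\overline B_1(y)\subset B_2$ and $z\ge0$ in $\overline B_\eta(y)$. In the annulus $\eta\le\rho:=|x-y|<1$, consider
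\[
z+H(\rho),\qquad H(\rho):=\rho-\eta\log(1-\rho)>0 .
\]
This function is positive for $\rho=\eta$ and tends to $+\infty$ as $\rho\uparrow1$. With $a:=\eta/(1-\rho)\ge\eta$, we have $H'=1+a$ and $H''=a^2/\eta$. At a negative minimum of $z+H(\rho)$ we would have $z<0$ and $|\nabla z|=1+a$, whence
\[
\kappa\,a(2+a)\le-\vep\Delta z\le\vep\Big(\frac{a^2}\eta+(N-1)\frac{1+a}{\rho}\Big)\le\frac{N\vep}{\eta^2}\,a(2+a).
\]
This again contradicts \eqref{eq:eta}, so $z\ge-H(\rho)$ in the annulus. Since $|p-y|=2\eta-p_N\in(\eta,\frac34)$, we conclude that $z(p)\ge p_N-2\eta-\eta\log4\ge p_N-4\eta$.
\end{proof}

\section{Improvement of flatness}\label{sec:iof}

For $x=(x',x_N)$ we write $x^+:=(x',(x_N)_+)$. ``Even'' always means even in $x_N$.

\begin{lem}[Linearization]\label{lem:lin}
Let $\vep_j,\delta_j\to0^+$, and let $z_j=x_N+\delta_jw_j$ solve \eqref{eq:z} in $B_2$, with $\vep=\vep_j$ and $|w_j|\le1$. Then there is an even harmonic function $h:B_1\to[-1,1]$ such that, along a subsequence,
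\[
w_j(x)\to h(x^+)\quad\text{uniformly in }B_{1/2}.
\]
\end{lem}

\begin{proof}
With $b_j(x):=b(z_j(x)/\vep_j)/\vep_j\ge0$, equation \eqref{eq:z} becomes
\begin{equation}\label{eq:w}
\Delta w_j=-b_j\big(2\partial_Nw_j+\delta_j|\nabla w_j|^2\big),
\end{equation}
and \eqref{eq:b} gives
\begin{equation}\label{eq:bj}
b_j=0\ \text{ in }\{x_N\ge\delta_j+K\vep_j\},\qquad b_j\ge\kappa/\vep_j\ \text{ in }\{x_N\le-\delta_j\}.
\end{equation}
By compactness of bounded harmonic functions, a subsequence of $w_j$ converges locally uniformly in $B_2\cap\{x_N>0\}$ to some $w$. Define $F:\partial B_1\to[-1,1]$ by
\[
F(x):=w(x',|x_N|)\ \text{ if }x_N\ne0,\qquad F(x):=1\ \text{ if }x_N=0,
\]
and let $h$ be the Poisson integral of $F$ in $B_1$.

\smallskip
\emph{Step 1: The barrier.} Fix $\sigma>0$. There is an even harmonic polynomial $P$ such that
\begin{equation}\label{eq:P}
P>F\ \text{ on }\partial B_1,\qquad P\le h+\sigma\ \text{ in }B_{1/2}.
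\end{equation}
Indeed, the functions $F_n:=\max\{F,1-n|x_N|\}+2/n$ are even and continuous, and converge to $F$ in $L^1(\partial B_1)$. Harmonic polynomials are dense in $C(\partial B_1)$, so we can approximate $F_n$ within $1/n$ by one of them and let $P$ be its even part. For $n$ large, Poisson's formula gives \eqref{eq:P}.

Let $g(t):=2-t^2-\log(1+t)$. It satisfies
\[
g>0\ \text{ and }\ g'<0\ \text{ in }(-1,1],\qquad g''<0\ \text{ in }[-\tfrac14,1],\qquad g(t)\to+\infty\ \text{ as }t\downarrow-1 .
\]
Let $D:=\{|x^+|<1,\ x_N>-1\}$. This is a half-ball on top of a cylinder, and $B_{1/2}\subset D\subset\overline D\subset B_2$. Our barrier in $D$ is
\[
\phi_j(x):=P\big((x+\delta_je_N)^+\big)+\sigma g(x_N).
\]
Since $\partial_NP=0$ on $\{x_N=0\}$, the function $\phi_j$ is $C^1$, with
\begin{equation}\label{eq:grad}
\nabla\phi_j(x)=(\nabla P)\big((x+\delta_je_N)^+\big)+\sigma g'(x_N)e_N .
\end{equation}
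In particular, $\phi_j$ is bounded in $C^{1,1}$ away from $\{x_N=-1\}$, uniformly in $j$.

\smallskip
\emph{Step 2: Comparison.} We claim that $w_j\le\phi_j$ in $D$ for all large $j$. Otherwise, along a subsequence, $w_j-\phi_j$ attains a positive maximum over $\overline D\cap\{x_N>-1\}$ at points $p_j\to p\in\overline D$. The blow-up of $g$ forces $p_N>-1$.

Suppose that $p\in\partial D$, so that $p^+\in\partial B_1$. Then $\limsup w_j(p_j)\le F(p^+)$: this follows from local uniform convergence if $p_N>0$, and from $w_j\le1$ if $p_N\le0$. Since $F(p^+)<P(p^+)\le\lim\phi_j(p_j)$, the maxima could not be positive.

Hence $p\in D$. For large $j$ the maximum is interior, so
\[
\nabla w_j(p_j)=\nabla\phi_j(p_j),\qquad \Delta w_j(p_j)\le M,
\]
with $M$ independent of $j$. Moreover, there is $m>0$ such that
\begin{equation}\label{eq:key}
\Delta w_j(p_j)\ge m\,b_j(p_j)\quad\text{for large }j.
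\end{equation}
Indeed, if $p_N>0$, both sides vanish. If $p_N\le0$, then by \eqref{eq:grad} the expression in parentheses in \eqref{eq:w}, evaluated at $p_j$, tends to $2\sigma g'(p_N)<0$.

Thus $b_j(p_j)\le M/m$, and \eqref{eq:bj} places $p_j$ in $\{x_N>-\delta_j\}$ for large $j$. There $\phi_j$ is smooth and $\Delta\phi_j=\sigma g''<0$. So $\Delta w_j(p_j)<0$, which contradicts \eqref{eq:key} and proves the claim.

\smallskip
\emph{Step 3: Conclusion.} By the claim, \eqref{eq:P} and $g(-\frac12)<3$, we have $w_j(x)\le h(x^+)+5\sigma$ in $B_{1/2}$ for large $j$. The same argument applies to $-w_j$. Indeed, this function solves \eqref{eq:w} with the sign of $\delta_j|\nabla w_j|^2$ reversed, and that sign was never used. Its boundary datum equals $-F$ almost everywhere, so $h$ is replaced by $-h$. Therefore $|w_j(x)-h(x^+)|\le5\sigma$ in $B_{1/2}$ for large $j$, and $\sigma$ is arbitrary.
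\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iof}]
Let $h:B_1\to[-1,1]$ be even and harmonic with $h(0)=0$, and let $q:=\nabla h(0)$. Then $q_N=0$, so $q\cdot x^+=q\cdot x$, and interior estimates give
\begin{equation}\label{eq:taylor}
|q|\le N,\qquad |h(x^+)-q\cdot x|\le C_N|x|^2\ \text{ in }B_{1/2}.
\end{equation}
Fix $\varrho_0\in(0,\frac1{16})$ such that $4C_N\varrho_0<\varrho_0^\gamma$.

Rescale so that $R=2$, and suppose that no $\delta_0$ works. Then there are solutions $z_j$ with $z_j(0)=0$, $\vep_j\to0$ and $\delta_j:=2\omega(z_j,2)\to0$ for which the conclusion fails. In particular $\delta_j>0$. After rotations, $z_j=x_N+\delta_jw_j$ with $|w_j|\le1$ in $B_2$. Pass to the subsequence given by Lemma \ref{lem:lin}. Its limit satisfies $h(0)=0$, and hence \eqref{eq:taylor}. Since $q\perp e_N$, the unit vectors $\nu_j:=(e_N+\delta_jq)/|e_N+\delta_jq|$ equal $e_N+\delta_jq+O(\delta_j^2)$ and form an angle $\arctan(\delta_j|q|)$ with $e_N$. Consequently,
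\begin{equation}\label{eq:improved}
|\nu_j-e_N|\le N\delta_j,\qquad |z_j-\nu_j\cdot x|\le\delta_j\big(C_N|x|^2+o(1)\big)
\end{equation}
uniformly in $B_{1/2}$. This gives $\omega(z_j,2\varrho_0)\le(4C_N\varrho_0+o(1))\,\omega(z_j,2)$, so the conclusion holds for large $j$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\nu=e_N$. By \eqref{eq:H1}, $u\not\equiv0$, so $u>0$ and $z:=\psi(u)$ solves \eqref{eq:z} in $\RR^N$ with $\vep=1$. At points of $B_{R_k}$ where $u>\vth_1$, \eqref{eq:H2} gives $(x_N)_+\le x_N+\delta_kR_k$. Together with \eqref{eq:H1}, this shows that $u$ is $2\delta_k$-flat in $B_{R_k}$. By Lemma \ref{lem:start},
\begin{equation}\label{eq:zflat}
\sup_{B_{R_k/4}}|z-x_N|=o(R_k).
\end{equation}
In particular $z$ changes sign, so it vanishes at some point $x_0$. Set $\tilde z:=z(x_0+\cdot)$ and $r_k:=R_k/8$. Then $\tilde z(0)=0$ and $\omega(\tilde z,r_k)\to0$.

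Let $\delta_0,\varrho_0$ be given by Theorem \ref{thm:iof} with $\gamma=\frac12$, and fix $r\ge1/\delta_0$. For large $k$, let $n\ge0$ be the integer with $r\le\varrho_0^nr_k<r/\varrho_0$. Applying Theorem \ref{thm:iof} $n$ times, we obtain
\[
\varrho_0\,\omega(\tilde z,r)\le\omega(\tilde z,\varrho_0^nr_k)\le\omega(\tilde z,r_k)\to0\quad\text{as }k\to\infty .
\]
Thus $\tilde z$ is linear in every large ball, and hence in $\RR^N$. By \eqref{eq:zflat} its gradient is $e_N$. Therefore $z=x_N-l$ for some $l\in\RR$, that is, $u=v(x_N-l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Rescale so that $R=1$, and suppose that there are counterexamples $u_j$ with $\delta_j\to0$ and $\vep_j<\delta_j^2$. They are positive, since $u_j(0)>0$. Write $z_j:=\vep_j\psi(u_j/\vep_j)=x_N+\delta_jw_j$. By \eqref{eq:flat} and \eqref{eq:uz}, on each compact subset of $B_1\cap\{x_N>0\}$ and for large $j$, the function $w_j$ is harmonic and $|w_j|\le1+K\delta_j$. So a subsequence converges in this half-ball to a harmonic function $h$ with $|h|\le1$.

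Let $y\in B_1\cap\{x_N=0\}$ and $r:=1-|y|$. Since $u_j(y+\cdot)$ is $(\delta_j/r)$-flat in $B_r$, Lemma \ref{lem:start} gives $|w_j|\le2C$ in $B_{r/4}(y)$ for large $j$. Apply Lemma \ref{lem:lin} to $\frac8r z_j(y+\frac r8\,\cdot)$, with $16C\delta_j/r$ in place of $\delta_j$. Along a further subsequence, $w_j(x)\to h_y(x^+)$ uniformly in $B_{r/16}(y)$, where $h_y$ is even and harmonic. Necessarily $h_y=h$ in the upper half of this ball. As $y$ is arbitrary, $h$ extends to an even harmonic function in $B_1$. Taking $y=0$, we may also assume that $w_j(x)\to h(x^+)$ uniformly in $B_{1/16}$.

Finally, $0\le w_j(0)\le K\delta_j$, so $h(0)=0$. Hence \eqref{eq:taylor} holds, and it yields \eqref{eq:improved} in $B_{1/16}$ as before. Since $|u_j-(z_j)_+|\le K\delta_j^2$, $\{u_j\ge\vth_1\vep_j\}=\{z_j\ge0\}$ and $C_N\varrho_0^2<\varrho_0^{1+\gamma}$, the conclusion holds for $u_j$ with $\nu=\nu_j$ when $j$ is large, a contradiction.
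\end{proof}

\end{document}
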